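\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Thin obstacle problems with oscillating coefficients]
{Uniform bounds on the free boundary for thin obstacle problems with rapidly oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the thin obstacle problem with Lipschitz periodic coefficients $A(x/\eps)$, we bound the Minkowski content of the whole free boundary independently of $\eps$, in terms of a doubling constant of the solution at unit scale. Nothing is assumed on the correctors or on the position of the thin space relative to the lattice of periods. For merely measurable coefficients the bound holds at all scales above $\eps$, and so does the optimal growth $r^{3/2}$ at free boundary points.
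\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the thin obstacle problem in a medium with a fine periodic structure. We first fix some notation. Let $n\ge2$. Points of $\R^{n+1}$ are written $x=(x',x_{n+1})$, and $\R^n$ is identified with the thin space $\{x_{n+1}=0\}$. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The parts of a set $E$ lying in $\{x_{n+1}>0\}$ and in the thin space are $E^+$ and $E'$.

Given $\eps\in(0,1]$, we study the functions $u\in H^1(B_2^+)$ that solve
\begin{equation}\label{e:problem}
\min\Big\{\int_{B_2^+}\langle A(x/\eps)\nabla w,\nabla w\rangle\,dx:\ w=u\text{ on }(\de B_2)^+,\ w\ge0\text{ on }B_2'\Big\}.
\end{equation}
The hypotheses on the matrix field are the following.
\begin{itemize}
\item[(H1)] $A$ is measurable and symmetric, and $\lambda|\xi|^2\le\langle A\xi,\xi\rangle\le\lambda^{-1}|\xi|^2$ for some $\lambda\in(0,1]$.
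\item[(H2)] $A$ is periodic with respect to a lattice of $\R^{n+1}$.
\item[(H3)] $A$ is Lipschitz continuous.
\end{itemize}
With $A_\eps=A(\cdot/\eps)$, the Euler--Lagrange system is
\[
\begin{cases}
\dv(A_\eps\nabla u)=0&\text{in }B_2^+,\\
u\ge0,\quad A_\eps\nabla u\cdot e_{n+1}\le0,\quad u\,(A_\eps\nabla u\cdot e_{n+1})=0&\text{on }B_2'.
\end{cases}
\]
Solutions are continuous up to $B_2'$. The \emph{free boundary} $\Gamma(u)$ is the boundary, relative to $B_2'$, of the contact set $B_2'\cap\{u=0\}$.

\medskip

For the Laplacian, Athanasopoulos and Caffarelli \cite{AC} proved the optimal $C^{1,1/2}$ regularity, and together with Salsa \cite{ACS} they brought Almgren's frequency into the analysis of $\Gamma(u)$. Focardi and Spadaro \cite{FS} showed that the whole free boundary has locally finite $(n-1)$-dimensional Minkowski content. Optimal regularity for variable coefficients is due to Garofalo and Smit Vega Garcia \cite{GS}, Koch, R\"uland and Shi \cite{KRS}, and R\"uland and Shi \cite{RS}. The Minkowski bound was extended to Lipschitz coefficients by Andreucci, Focardi and Spadaro \cite{AFS}. These variable coefficient results rely on the modulus of continuity of the coefficients, so they give no control on \eqref{e:problem} as $\eps\to0$.

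For linear equations, regularity estimates that are uniform in $\eps$ go back to Avellaneda and Lin \cite{AL}. Lin and Shen proved uniform doubling inequalities and uniform bounds on the measure of nodal sets \cite{LS1}; see also \cite{KZZ,AKS}. They also bounded the measure of critical sets, under a nondegeneracy condition on the correctors \cite{LS2}. Large-scale regularity of the free boundary in the classical obstacle problem was studied by Aleksanyan and Kuusi \cite{AK}. We know of no uniform bound on the size of the free boundary of \eqref{e:problem}.

\medskip

We prove such a bound in every dimension. Say that a set $E$ \emph{satisfies $\cP(C,r_0)$} if, for all $x\in\R^{n+1}$ and $0<r\le R$ with $r\ge r_0$, the set $E\cap B_R(x)$ can be covered by $C(R/r)^{n-1}$ balls of radius $r$.

\begin{theorem}\label{t:main}
Assume (H1) and (H2), and let $u$ be a solution of \eqref{e:problem} with
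\begin{equation}\label{e:N}
0<\int_{B_2^+}u^2\le N\int_{B_1^+}u^2 .
\end{equation}
\begin{itemize}
\item[(i)] The set $\Gamma(u)\cap B_{1/2}$ satisfies $\cP(C,\eps)$.
\item[(ii)] If (H3) holds as well, then it satisfies $\cP(C,0)$. In particular,
\begin{gather*}
\mathcal H^{n-1}(\Gamma(u)\cap B_{1/2})\le C,\\
\mathcal L^{n+1}\big(\{x:\dist(x,\Gamma(u)\cap B_{1/2})<r\}\big)\le Cr^2\qquad\forall\,r\in(0,1).
\end{gather*}
\end{itemize}
The constant $C$ depends only on $n$, $A$ and $N$, and not on $\eps$.
\end{theorem}

The dependence on $N$ cannot be removed. For $A=\Id$ and any real polynomial $p$, the function $\mathrm{Re}\,p(x_1+ix_{n+1})^2$ is a solution, and its free boundary contains one $(n-1)$-plane for each real zero of $p$. Our proof uses compactness and does not make this dependence explicit.

The second result needs no doubling assumption. Its exponent is attained by $\mathrm{Re}(x_1+ix_{n+1})^{3/2}$.

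\begin{theorem}\label{t:growth}
Assume (H1) and (H2). There is $C=C(n,A)$ such that every solution $u$ of \eqref{e:problem} satisfies
\[
\sup_{B_r^+(x)}|u|\le Cr^{3/2}\|u\|_{L^2(B_2^+)}\qquad\forall\,x\in\Gamma(u)\cap B_{1/2},\quad\forall\,r\in[\eps,1].
\]
If $A$ is H\"older continuous, the same holds for all $r\in(0,1]$.
\end{theorem}

Consequences for solutions in a half-space are given in Section~\ref{ss:entire}.

\subsection{Main ideas and difficulties}
As $\eps\to0$ the gradients of the solutions converge only weakly. It is therefore not clear that a free boundary point of $u$ is seen by the homogenized problem at all. For critical points of linear equations, this is where a condition on the correctors enters. Here the constraint takes its place. A Hopf-type lemma for measurable coefficients (Lemma~\ref{l:contact}) allows us to approximate $u$, around each free boundary point and at each scale $r\gg\eps$, by a homogenized solution that vanishes \emph{exactly} at that point together with its gradient. The errors are summable over dyadic scales.

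A second difficulty is that the degenerate free boundary points of the homogenized problem may form a set of the full dimension $n-1$. So one cannot discard them at each step of an iteration, as one does with the singular points of a nodal set. We use instead the Reifenberg-type theorem of Naber and Valtorta \cite{NV}, and control the mean-flatness of $\Gamma(u)$ by the drop of a frequency, as in \cite{DMSV,FS}. Our frequency is a ratio of $L^2$ norms, so it involves no derivatives of $u$. Propagating such a ratio by approximation is an idea from \cite{LS1}; see also \cite{HJ}.

Below the scale $\eps$ the same argument applies with frozen coefficients in place of homogenized ones. There we adapt the frequency to the matrix at each point, as in \cite{GS,AFS}, and we use the finiteness of the frequency proved in those papers.

\section{Preliminaries on the thin obstacle problem}

Let $A$ satisfy (H1). An \emph{$A$-solution} in a half-ball is a minimizer, in the sense of \eqref{e:problem}, of $\int\langle A\nabla u,\nabla u\rangle$ there. When $A=\Id$ we speak of a \emph{model solution}. Positive multiples of solutions are solutions. A number is \emph{dyadic} if it is an integer power of $2$.

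\subsection{Measurable coefficients}
Let $u$ be an $A$-solution in $B_1^+$. There is $\alpha=\alpha(n,\lambda)\in(0,1)$ such that
\begin{equation}\label{e:holder}
\|u\|_{C^\alpha(B_\theta^+)}+\|\nabla u\|_{L^2(B_\theta^+)}\le C(n,\lambda,\theta)\|u\|_{L^2(B_1^+)}\qquad\forall\,\theta<1.
\end{equation}
This is standard, and we recall the reason. Caccioppoli's inequality holds up to the thin space for $(u-k)_+$ when $k\ge0$, and for $(k-u)_+$ for every $k$. Let $k$ be the midpoint of the range of $u$ in a half-ball. If $k\ge0$, De Giorgi's alternative applies as in the interior. If $k<0$, then $(k-u)_+$ has zero trace on the thin space, and the boundary version of De Giorgi's lemma applies. In both cases the oscillation decays.

For $0\le\varphi\in C_c^\infty(B_1)$, minimality gives
\begin{equation}\label{e:EL}
\int_{B_1^+}\langle A\nabla u,\nabla\varphi\rangle\ge0,
\end{equation}
with equality if the support of $\varphi$ misses the contact set.

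\begin{lemma}\label{l:contact}
There is $\kappa_0=\kappa_0(n,\lambda)>0$ with the following property. If $u$ is an $A$-solution in $B_s^+$ and $u\le a-bx_{n+1}$ there, with $b>0$ and $a\le\kappa_0bs$, then $u=0$ on $B_{s/2}'$.
\end{lemma}

\begin{proof}
By scaling let $b=s=1$, and take $\kappa_0\le1/4$. Suppose that $u\le m$ in $B_R^+$, where $0<m\le\kappa_0$ and $3/4\le R\le1$. The function $m-u$ is a nonnegative solution of the linear equation in $B_R^+$, and it is at least $1/4$ at $e_{n+1}/2$. By a Harnack chain, $m-u\ge cd^\beta$ at all points of $B_R^+$ at distance at least $d$ from $\de(B_R^+)$. Here $c,\beta>0$ depend on $n,\lambda$. With $d=(m/c)^{1/\beta}$, we get $u\le0$ at those points.

Thus, for $z\in B'_{R-5d}$, the function $u_+$ vanishes on a fixed portion of $B_{4d}^+(z)$. De Giorgi's growth lemma gives $u\le(1-\theta)m$ in $B^+_{2d}(z)$, with $\theta=\theta(n,\lambda)\in(0,1)$. Hence $u\le(1-\theta)m$ in $B^+_{R-5d}$.

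We iterate, starting from $m=\kappa_0$ and $R=1$. The total loss in radius is $5\sum_{j\ge0}((1-\theta)^j\kappa_0/c)^{1/\beta}$, which is at most $1/4$ for small $\kappa_0$. So $u\le0$ in $B_{3/4}^+$, and the claim follows since $u\ge0$ on the thin space.
\end{proof}

\subsection{Constant coefficients}
For a positive definite matrix $B$, let $T(B)$ be the upper triangular matrix with positive diagonal such that $T(B)T(B)^t=B$. It depends smoothly on $B$, and it preserves the thin space and the upper half-space. If $u$ is an $A$-solution, $x\in\R^n$ and $T=T(B)$, then $u(x+rT\,\cdot)$ is a solution for the field $T^{-1}A(x+rT\,\cdot)T^{-t}$. This substitution turns the constant field $B$ into $\Id$.

We use the following facts about a model solution $v$ in $B_1^+$; see \cite{AC} and \cite[Chapter 9]{PSU}. For $\theta<1$,
\begin{equation}\label{e:C1}
\|v\|_{C^{1,1/2}(B_\theta^+)}\le C(n,\theta)\|v\|_{L^2(B_1^+)},
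\end{equation}
and $\de_{n+1}v\le0$ on $B_1'$. The even extension of $v$ is superharmonic, and harmonic off the contact set. Model solutions obey the comparison principle. Finally, $v$ is analytic in $B_1^+$, and $v\equiv0$ if $v=\de_{n+1}v=0$ on an open subset of $B_1'$.

For $z\in\R^n$ we set
\[
h_v(z,r)=\fint_{B_r^+(z)}v^2,\qquad N_v(z,r)=\frac12\log_2\frac{h_v(z,r)}{h_v(z,r/2)}.
\]

\begin{lemma}\label{l:almgren}
Let $v\not\equiv0$ be a model solution in $B_R^+(z)$.
\begin{itemize}
\item[(i)] $N_v(z,\cdot)$ is nondecreasing on $(0,R]$. For $2r\le R$ there is $c\in\R$ such that
\[
\int_{B_r^+(z)}\big((y-z)\cdot\nabla v-cv\big)^2dy\le C(n)\big(N_v(z,2r)-N_v(z,r)\big)\int_{B_{2r}^+(z)}v^2 .
\]
In particular, if $N_v(z,2r)=N_v(z,r)$, then $v$ is homogeneous about $z$, with this number as its degree.
\item[(ii)] If $v(z)=|\nabla v(z)|=0$, then $N_v(z,\cdot)\ge3/2$.
\end{itemize}
\end{lemma}

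\begin{proof}
Let $z=0$ and $\dot v=y\cdot\nabla v$. The identities behind Almgren's formula \cite[Lemma 1]{ACS} are
\[
\int_{B_r^+}|\nabla v|^2=\int_{(\de B_r)^+}v\,\de_rv,\qquad
\frac{d}{dr}\Big(r^{1-n}\int_{B_r^+}|\nabla v|^2\Big)=2r^{1-n}\int_{(\de B_r)^+}(\de_rv)^2.
\]
They say that the first two derivatives of $\fint_{(\de B_r)^+}v^2$ with respect to $t=\log r$ are the averages of $2v\dot v$ and $4\dot v^2$. The same is then true for averages over $B_r^+$. So $\ell(t)=\frac12\log h_v(0,e^t)$ satisfies
\[
\ell''(t)=\frac{2}{h_v(0,r)}\fint_{B_r^+}\big(\dot v-\ell'(t)v\big)^2\ge0 .
\]
The difference $N_v(0,2r)-N_v(0,r)$ is a multiple of the second difference of $\ell$ at $\log r$ with step $\log2$. It therefore controls the minimum of $\ell''$ on $[\log r,\log(\sqrt2r)]$, which proves (i).

In case (ii), \eqref{e:C1} gives $\ell(t)\le\frac32t+C$ as $t\to-\infty$. By convexity $\ell'\ge3/2$.
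\end{proof}

\section{Approximation at free boundary points}

\begin{proposition}\label{p:approx}
Let $A$ satisfy (H1), and let $u$ be an $A$-solution in $B_3^+$ with $|u|\le1$ and $0\in\Gamma(u)$. Suppose that, for some $\omega>0$,
\begin{equation}\label{e:flux}
\Big|\int_{B_2^+}\langle(A-\Id)\nabla u,\nabla\varphi\rangle\Big|\le\omega\|\varphi\|_{C^2}\qquad\forall\,\varphi\in C_c^\infty(B_2).
\end{equation}
Then there is a model solution $v$ in $B_1^+$ such that
\[
v(0)=|\nabla v(0)|=0,\qquad\|u-v\|_{L^\infty(B_1^+)}\le C\omega^\gamma,
\]
where $C$ and $\gamma\in(0,1)$ depend only on $n$ and $\lambda$.
\end{proposition}

\begin{proof}
We may assume that $\omega$ is small, since otherwise $v=0$ will do. For $|t|\le1$, let $w_t$ be the model solution in $B_1^+$ equal to $u+tx_{n+1}$ on $(\de B_1)^+$. We extend $u$ and $w_t$ evenly.

\emph{Step 1: $w_0$ is close to $u$.} Let $s=\omega^{1/(n+4)}$, and let $u_s$ be the convolution of $u$ with a radial mollifier supported in $B_s$. By \eqref{e:holder}, $|u_s-u|\le Cs^\alpha$ in $B_1$. Let $K$ be the set of points at distance at most $s$ from the contact set of $u$. We apply \eqref{e:EL} and \eqref{e:flux} to the even parts of the translates of the mollifier, whose $C^2$ norms are at most $Cs^{-n-3}$. With $\kappa=C\omega s^{-n-3}=Cs$, this gives
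\[
\Delta u_s\le\kappa\quad\text{in }B_1,\qquad\Delta u_s\ge-\kappa\quad\text{in }B_1\setminus K.
\]
The function $u_s+Cs^\alpha+\kappa(1-|x|^2)$ is superharmonic, nonnegative on $B_1'$, and at least $u$ on $\de B_1$. So it lies above $w_0$.

Next, \eqref{e:holder} gives $u\ge-Cx_{n+1}^\alpha\ge-C(s^\alpha+s^{\alpha-1}x_{n+1})$ in $B_1^+$. By the maximum principle, $w_0$ satisfies the last bound too, so $w_0\ge-Cs^\alpha$ on $K\cap B_1$. Hence $u_s-\kappa(1-|x|^2)-w_0$ is at most $Cs^\alpha$ on $K\cap B_1$ and on $\de B_1$. It is subharmonic in $B_1\setminus K$, so the same bound holds in $B_1$. Altogether,
\[
\|u-w_0\|_{L^\infty(B_1^+)}\le\delta:=Cs^\alpha .
\]

\emph{Step 2: choice of $t$.} For $t\le t'$, the comparison principle gives $0\le w_{t'}-w_t\le t'-t$. This difference is harmonic in $B_1^+$, and therefore
\begin{equation}\label{e:tilt}
(t'-t)x_{n+1}\le w_{t'}-w_t\le t'-t\qquad\text{in }B_1^+ .
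\end{equation}
Put $\sigma=\delta^{2/3}$. We claim that
\begin{equation}\label{e:small}
w_t(0)\le\delta\quad\Longrightarrow\quad w_t\le C\delta\ \text{ in }B_\sigma^+.
\end{equation}
Indeed, \eqref{e:C1} gives $w_t(x',0)+w_t(-x',0)\le2\delta+C\sigma^{3/2}$ for $|x'|\le\sigma$, and both terms on the left are nonnegative. Moreover $w_t(x)\le w_t(x',0)+C\sigma^{3/2}$, because $\de_{n+1}w_t\le0$ on the thin space.

Let $t_1=C_1\delta^{1/3}$, so that $t_1\sigma=C_1\delta$, with $C_1$ large. Since $w_0(0)\le\delta$, \eqref{e:tilt} and \eqref{e:small} give $w_{-t_1}\le C\delta-t_1x_{n+1}$ in $B_\sigma^+$. By Lemma~\ref{l:contact}, $w_{-t_1}(0)=0$.

On the other hand $w_{t_1}(0)>0$. Otherwise we would have
\[
u\le w_0+\delta\le w_{t_1}-t_1x_{n+1}+\delta\le C\delta-t_1x_{n+1}\qquad\text{in }B_\sigma^+,
\]
and Lemma~\ref{l:contact} would contradict $0\in\Gamma(u)$.

Let $t_*\in[-t_1,t_1)$ be the largest $t\le t_1$ with $w_t(0)=0$, and set $v=w_{t_*}$. Then $\|u-v\|_{L^\infty(B_1^+)}\le C\delta^{1/3}$. The tangential gradient of $v$ vanishes at $0$, since $v\ge0=v(0)$ on $B_1'$. Suppose that $\de_{n+1}v(0)=-b<0$. Then for $t>t_*$ and $\varrho\le1/2$,
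\[
w_t\le(t-t_*)+C\varrho^{3/2}-bx_{n+1}\qquad\text{in }B_\varrho^+ .
\]
Choosing first $\varrho$ and then $t-t_*$ small, we get $w_t(0)=0$ from Lemma~\ref{l:contact}. This contradicts the choice of $t_*$. Hence $\nabla v(0)=0$.
\end{proof}

Under (H1) and (H2), let $\bar A$ be the homogenized matrix. It is symmetric and satisfies the bounds in (H1). There are periodic $H^1_{\rm loc}$ functions $\chi_j$ and periodic skew-symmetric $H^1_{\rm loc}$ matrix fields $\Sigma_j$ such that
\begin{equation}\label{e:corr}
A(e_j+\nabla\chi_j)-\bar Ae_j=\dv\Sigma_j,\qquad j=1,\dots,n+1;
\end{equation}
see \cite[Chapter 1]{JKO}.

\begin{lemma}\label{l:flux}
Let $\eps\le1$, and let $u\in H^1(B_2^+)$ solve $\dv(A_\eps\nabla u)=0$ in $B_2^+$. Then, for all $\varphi\in C_c^\infty(B_2)$,
\[
\Big|\int_{B_2^+}\langle(A_\eps-\bar A)\nabla u,\nabla\varphi\rangle\Big|\le C\eps^{1/4}\|\nabla u\|_{L^2(B_2^+)}\|\varphi\|_{C^2}.
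\]
The constant is the same for all translates of $A$.
\end{lemma}

\begin{proof}
Let $\eta(x_{n+1})$ be a cutoff equal to $0$ for $x_{n+1}\le\sqrt\eps$ and to $1$ for $x_{n+1}\ge2\sqrt\eps$. Put $\psi_j=\eta\,\de_j\varphi$, so that $|\nabla\psi_j|\le C\eps^{-1/2}\|\varphi\|_{C^2}$. By the Cauchy--Schwarz inequality, replacing $\de_j\varphi$ with $\psi_j$ produces an admissible error. By \eqref{e:corr}, what remains is the sum over $j$ of
\[
\int\psi_j\langle\nabla u,(\dv\Sigma_j)(x/\eps)\rangle-\int\psi_j\langle A_\eps\nabla u,(\nabla\chi_j)(x/\eps)\rangle .
\]
In the first integral we integrate by parts and use the skew-symmetry. For the second we test the equation with $\eps\chi_j(x/\eps)\psi_j$. Both are then bounded by
\[
C\eps\int\big(|\Sigma_j|+|\chi_j|\big)(x/\eps)\,|\nabla u|\,|\nabla\psi_j|\le C\eps^{1/2}\|\nabla u\|_{L^2(B_2^+)}\|\varphi\|_{C^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:approx}
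Let $u$ be a solution and $x\in\Gamma(u)$. In each of the two cases below, assume that $U=u(x+rT\,\cdot)$ is defined in $B_8^+$. Then there is a model solution $v$ in $B_1^+$ with $v(0)=|\nabla v(0)|=0$ and
\[
\|U-v\|_{L^\infty(B_1^+)}\le\delta\Big(\fint_{B_8^+}U^2\Big)^{1/2}.
\]
\begin{itemize}
\item[(a)] The coefficients are $A_\eps$, with (H1) and (H2); $T=T(\bar A)$, $r\ge\eps$, and $\delta=C(\eps/r)^{\gamma/4}$.
\item[(b)] The coefficients are a field $A$ satisfying (H1), with $|A-A(x)|\le\omega$ on $x+rTB_2^+$; $T=T(A(x))$ and $\delta=C\omega^\gamma$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:approx} to $U/\|U\|_{L^\infty(B_3^+)}$ and use \eqref{e:holder}. In case (a) the transformed field is periodic at scale $\eps/r$ and has homogenized matrix $\Id$, so \eqref{e:flux} follows from Lemma~\ref{l:flux}. In case (b) it is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
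Let $\|u\|_{L^2(B_2^+)}=1$, $T=T(\bar A)$, and $a_r=(\fint_{B_1^+}u(x+rTy)^2dy)^{1/2}$. Fix a dyadic $\varrho=\varrho(n,\lambda)$ with $8\varrho TB_1\subset B_1$. For dyadic $r\in[\eps,\varrho]$, Corollary~\ref{c:approx}(a) and Lemma~\ref{l:almgren}(ii) give
\[
a_{r/2}\le2^{-3/2}a_r+2\delta_ra_{8r},\qquad\delta_r=C(\eps/r)^{\gamma/4}.
\]
Let $m_r$ be the maximum of $s^{-3/2}a_s$ over dyadic $s\in[r,8\varrho]$. Then $m_{r/2}\le(1+C\delta_r)m_r$. Since $\sum_r\delta_r\le C$ and $m_\varrho\le C$, the numbers $m_r$ are bounded. The first claim follows from \eqref{e:holder}.

Now let $A$ be H\"older continuous with exponent $\beta$. We repeat the iteration for $r\le\varrho\eps$, with $T=T(A_\eps(x))$ and $\delta_r=C(r/\eps)^{\beta\gamma}$, using Corollary~\ref{c:approx}(b). The first claim, at $r=\eps$, provides the starting bound.
\end{proof}

\section{The frequency function}\label{s:freq}

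We now isolate what is needed to treat the scales above and below $\eps$ at once. Let $u$ be a bounded continuous function on $B_{10}^+$. Let $S\subset B_{1/4}'$, and let $r_0\le1$ be dyadic. To each $x\in S$ is attached an upper triangular matrix $T_x$ with $|T_x-\Id|\le1/10$ in operator norm. To each dyadic $r\in[r_0,1]$ is attached a number $\delta_r\ge0$. We define
\[
h(x,r)=\fint_{B_1^+}u(x+rT_xy)^2dy,\qquad N(x,r)=\frac12\log_2\frac{h(x,r)}{h(x,r/2)},
\]
and make the following assumptions, for all $x\in S$ and all dyadic $r\in[r_0,1]$.
\begin{itemize}
\item[(A1)] There is a model solution $v$ in $B_1^+$ with $v(0)=|\nabla v(0)|=0$ and
\[
\|u(x+rT_x\,\cdot)-v\|_{L^\infty(B_1^+)}\le\delta_r\,h(x,8r)^{1/2}.
\]
\item[(A2)] $|T_x-T_z|\le\delta_r$ for all $z\in S$ with $|x-z|\le r$.
\item[(A3)] $0<\|u\|_{L^\infty(B_{10}^+)}\le M\|u\|_{L^2(B_{1/8}^+)}$.
\item[(A4)] $\sum_r\delta_r\le\delta_*$.
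\end{itemize}
The threshold $\delta_*=\delta_*(n,M)>0$ is fixed in Lemmas~\ref{l:mono} and~\ref{l:compare}. Up to Proposition~\ref{p:cover}, constants depend only on $n$ and $M$, and in particular not on $r_0$.

\subsection{Doubling and almost monotonicity}

\begin{lemma}\label{l:mono}
For all $x\in S$,
\begin{align}
|N(x,r)|&\le C&&\text{for dyadic }r\in[r_0/2,8],\label{e:doubling}\\
N(x,r/2)&\le N(x,r)+C_0\delta_r&&\text{for dyadic }r\in[r_0,1].\label{e:mono}
\end{align}
\end{lemma}

\begin{proof}
Trivially $N\ge-(n+1)/2$. Since $x+\frac12T_xB_1^+\supset B_{1/8}^+$, (A3) gives $N(x,r)\le M_1$ for $r=1,2,4,8$, with $M_1=M_1(n,M)$.

Suppose that $N(x,s)\le M_1+1$ for $s=r,2r,4r,8r$, and normalize $h(x,r)=1$. Then $h(x,8r)\le C$ and $h(x,r/2)\ge1/C$. The function $v$ of (A1) satisfies
\[
|h_v(0,s)^{1/2}-h(x,sr)^{1/2}|\le C\delta_r\qquad\text{for }s=1,\tfrac12,\tfrac14 .
\]
For small $\delta_*$ this gives $h_v(0,1)\le2$ and $h_v(0,\frac12)\ge1/C$. Lemma~\ref{l:almgren}(i) then yields $h_v(0,\frac14)\ge1/C$. Taking logarithms, and using $N_v(0,\frac12)\le N_v(0,1)$, we obtain \eqref{e:mono} at this $r$, with $C_0=C_0(n,M)$. If $C_0\delta_*\le1$, the bound $N\le M_1+1$ propagates by induction down to $r_0/2$.
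\end{proof}

For dyadic $r\in[r_0/2,1]$ we set
\[
F(x,r)=N(x,r)+(C_0+1)\sum_{r_0\le s\le r}\delta_s,
\]
the sum being over dyadic $s$. The function $F$ is bounded, and it differs from $N$ by a term that does not depend on $x$. By \eqref{e:mono} it is nondecreasing in $r$, and
\begin{equation}\label{e:drop}
\delta_r+|N(x,r)-N(x,r/2)|\le C\big(F(x,r)-F(x,r/2)\big).
\end{equation}

Next we compare the frequencies at nearby points with those of one model solution. Let $\cV$ be the set of model solutions $v$ in $B_{30}^+$ such that
\[
\|v\|_{C^{1,1/2}(B_{30}^+)}\le C_2,\qquad h_v(0,1)\ge1/C_2,\qquad v(0)=|\nabla v(0)|=0,
\]
where $C_2=C_2(n,M)$ is large. This set is compact in $C^1$.

\begin{lemma}\label{l:compare}
Let $x_0\in S$, and let $t\in[r_0,1/32]$ be dyadic. There is $v\in\cV$ such that, for all $x\in S\cap B_{5t}(x_0)$ and all dyadic $s\in[1/2,16]$,
\[
|N(x,st)-N_v(\hat x,s)|\le C\delta_{32t},\qquad\text{where }\hat x=t^{-1}T_{x_0}^{-1}(x-x_0)\in B_6'.
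\]
\end{lemma}

\begin{proof}
Normalize $h(x_0,t)=1$, and put $\delta=\delta_{32t}$ and $U=u(x_0+tT_{x_0}\,\cdot)$. By (A1) at scale $32t$ and by \eqref{e:doubling}, there is a model solution $v$ in $B_{32}^+$ with $v(0)=|\nabla v(0)|=0$ and $|U-v|\le C\delta$. By \eqref{e:doubling} and \eqref{e:C1}, $v\in\cV$.

For $y\in B_1^+$ we have
\[
u(x+stT_xy)=U(\hat x+sT_{x_0}^{-1}T_xy),
\]
and $|T_{x_0}^{-1}T_x-\Id|\le2\delta$ by (A2). Since $v$ is Lipschitz in $B_{30}^+$, it follows that
\[
|h(x,st)^{1/2}-h_v(\hat x,s)^{1/2}|\le C\delta\qquad\text{for dyadic }s\in[\tfrac14,16].
\]
Moreover $x+16tT_xB_1^+\supset x_0+tT_{x_0}B_1^+$. Together with \eqref{e:doubling} at $x$, this gives $h(x,st)\ge1/C$ for these $s$. For small $\delta_*$, the claim follows by taking logarithms.
\end{proof}

\subsection{Estimate of the mean-flatness}
Set $W(x,t)=F(x,32t)-F(x,4t)\ge0$. The next estimate is a pointwise form of the mean-flatness bounds in \cite{DMSV,FS}.

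\begin{proposition}\label{p:flat}
Let $x_0\in S$, and let $t\in[r_0,1/32]$ be dyadic. There is an affine plane $L\subset\R^n$ of dimension $n-1$ such that
\[
\dist(x,L)^2\le Ct^2\,W(x,t)\qquad\forall\,x\in S\cap B_t(x_0).
\]
\end{proposition}

\begin{proof}
For $v\in\cV$ consider the linear map
\[
P_v:\R^n\times\R\to L^2(B_1^+),\qquad P_v(\xi,c)=\xi\cdot\nabla v+cv .
\]
Its rank is at least two. Otherwise every tangential derivative of $v$ is a multiple of $v$, so that $v=e^{a\cdot x'}v(0,x_{n+1})$ in $B_1^+$ for some $a\in\R^n$. Since $v(0)=\de_{n+1}v(0)=0$, this would give $v=\de_{n+1}v=0$ on $B_1'$, and so $v\equiv0$.

By compactness, the second largest singular value of $P_v$ is at least some $c_0>0$ on all of $\cV$. Thus there is a subspace $Z_v\subset\R^n\times\R$ of dimension $n-1$ with
\[
\|P_v\zeta\|\ge c_0\dist(\zeta,Z_v)\qquad\forall\,\zeta\in\R^n\times\R .
\]

Let $v$ be given by Lemma~\ref{l:compare}, and let $x\in S\cap B_t(x_0)$. By that lemma and \eqref{e:drop},
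\[
N_v(\hat x,8)-N_v(\hat x,4)\le CW(x,t).
\]
Since $B_1^+\subset B_4^+(\hat x)$, Lemma~\ref{l:almgren}(i) provides $c_x\in\R$ with
\[
\|y\cdot\nabla v-P_v(\hat x,c_x)\|^2_{L^2(B_1^+)}\le CW(x,t).
\]
Choose $\zeta_*$, independent of $x$, such that $P_v\zeta_*$ is the orthogonal projection of $y\cdot\nabla v$ onto the range of $P_v$. Then
\[
c_0^2\dist\big((\hat x,c_x),\zeta_*+Z_v\big)^2\le\|P_v((\hat x,c_x)-\zeta_*)\|^2\le CW(x,t).
\]
The projection of $\zeta_*+Z_v$ onto $\R^n$ lies in a plane of dimension $n-1$. Its image under $y\mapsto x_0+tT_{x_0}y$ is the required $L$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{p:rigid}
For all $\tau,\rho>0$ there is $\eta=\eta(n,M,\tau,\rho)>0$ with the following property. Let $x_0\in S$, let $t\in[r_0,1/32]$ be dyadic, and let $k\in\R$ satisfy $F(x_0,t/2)<k-\tau$. Then the set
\[
Z=\{x\in S\cap B_{5t}(x_0):\ k-\eta\le F(x,t/2),\ F(x,32t)\le k\}
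\]
lies within distance $\rho t$ of an affine plane of dimension $n-2$.
\end{proposition}

\begin{proof}
Suppose that the claim fails for a sequence of data with $\eta\to0$. We omit the index of the sequence. We can choose $z_0,\dots,z_{n-1}\in Z$, each at distance at least $\rho t$ from the affine span of the preceding ones. By \eqref{e:drop}, $\delta_{32t}\le C\eta$, and the numbers $N(z_j,8t)$ and $N(z_j,16t)$, for $0\le j\le n-1$, are all within $C\eta$ of each other.

Along a subsequence, the functions of Lemma~\ref{l:compare} converge in $C^1$ to some $v\in\cV$. The points $\hat z_j$ converge to points $y_j$ that span an affine plane $V\subset\R^n$ of dimension $n-1$. In the limit,
\[
N_v(y_j,8)=N_v(y_j,16)=c\qquad\text{for all }j,
\]
with $c$ independent of $j$. By Lemma~\ref{l:almgren}(i) and analyticity, $(y-z)\cdot\nabla v=cv$ in $B_{30}^+$ for $z=y_j$. This identity is affine in $z$, so $v$ is homogeneous of degree $c$ about every $z\in V\cap B_{10}$.

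Now $v$ and $\de_{n+1}v$ vanish at $0$. By homogeneity they vanish on each segment from $0$ to a point of $V\cap B_{10}$. If $0\notin V$, the union of these segments has nonempty interior in $\R^n$, which forces $v\equiv0$. Hence $0\in V$, and $N_v(0,\frac12)=c=N_v(y_0,\frac12)$. By Lemma~\ref{l:compare},
\[
F(z_0,t/2)-F(x_0,t/2)=N(z_0,t/2)-N(x_0,t/2)\to0 .
\]
This is impossible, because the left side is at least $\tau-\eta$.
\end{proof}

\section{The measure of the free boundary}

We keep the assumptions of Section~\ref{s:freq}. For a finite measure $\nu$, let
\[
\beta_\nu^2(y,\sigma)=\inf_L\sigma^{-n-1}\int_{B_\sigma(y)}\dist(x,L)^2\,d\nu(x),
\]
where $L$ ranges over the affine planes of dimension $n-1$. We write $[x]$ for the unit mass at $x$.

\begin{theorem}[{\cite[Theorem 3.4]{NV}}]\label{t:NV}
There are $\theta_0>0$ and $D\ge1$, depending only on $n$, such that the following holds. Let $B_{s_i}(x_i)\subset B_2$ be finitely many disjoint balls, and let $\nu=\sum_is_i^{n-1}[x_i]$. If
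\[
\int_{B_\varrho(w)}\int_0^\varrho\beta_\nu^2(y,\sigma)\,\frac{d\sigma}\sigma\,d\nu(y)\le\theta_0\varrho^{n-1}
\]
for every ball $B_\varrho(w)\subset B_2$, then $\nu(B_1)\le D$.
\end{theorem}

The next two proofs follow the scheme of \cite{NV,FS}.

\begin{lemma}\label{l:pack}
There is $\tau=\tau(n,M)>0$ with the following property. Let $s\le1/64$ be dyadic. Let $B_{s_i}(x_i)$ be finitely many disjoint balls with dyadic radii $s_i\in[r_0,s]$, whose centers lie in $S$ and in a common ball of radius $s$. If
\[
F(x_i,64s)-F(x_i,s_i)\le\tau\qquad\text{for all }i,
\]
then $\sum_is_i^{n-1}\le Ds^{n-1}$.
\end{lemma}

\begin{proof}
Put $\mu_t=\sum_{s_i\le t}s_i^{n-1}[x_i]$. We show by induction on the dyadic $t\le s$ that
\begin{equation}\label{e:ind}
\mu_t(B_t(z))\le Dt^{n-1}\qquad\text{for all }z .
\end{equation}
For $t<r_0$ the measure is zero. Assume \eqref{e:ind} at all dyadic scales below $t$, and fix $z$. Let $\nu$ be the restriction of $\mu_t$ to $B_t(z)$, and let $\nu_q$ be the part of $\nu$ carried by the centers with $s_i\le q$.

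A ball of radius $2q$ is covered by $C(n)$ balls of radius $q/2$, and it contains at most $C(n)$ centers with $s_i=q$. Hence
\begin{equation}\label{e:crude}
\nu_q(B_{2q}(w))\le C(n)q^{n-1}
\end{equation}
for all $w$ and all dyadic $q\le t$. This also holds for $q=2t$, since $\nu$ is carried by $B_t(z)$.

Let $y$ be an atom of $\nu$, and let $q/2<\sigma\le q\le2t$ with $q$ dyadic. If $B_\sigma(y)$ contains no other atom, then $\beta_\nu(y,\sigma)=0$. Otherwise disjointness forces $s_i\le q$ for every atom in $B_\sigma(y)$, including $y$. In that case Proposition~\ref{p:flat} gives
\[
\beta_\nu^2(y,\sigma)\le Cq^{1-n}\int_{B_q(y)}W(x,q)\,d\nu_q(x).
\]
Now let $B_\varrho(w)\subset B_{2t}(z)$, and let $q_0$ be dyadic with $q_0/2<\varrho\le q_0$. By Fubini's theorem and \eqref{e:crude},
\begin{align*}
\int_{B_\varrho(w)}\int_0^\varrho\beta_\nu^2\,\frac{d\sigma}\sigma\,d\nu
&\le C\sum_{q\le q_0}q^{1-n}\int_{B_\varrho(w)}\int_{B_q(y)}W(x,q)\,d\nu_q(x)\,d\nu_q(y)\\
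&\le C\sum_{q\le q_0}\int_{B_{2q_0}(w)}W(x,q)\,d\nu_q(x)\le C\tau\varrho^{n-1}.
\end{align*}
In the last step we used that $\sum_{s_i\le q\le q_0}W(x_i,q)\le3\tau$, which holds because $32q_0\le64s$. If $C\tau\le\theta_0$, Theorem~\ref{t:NV} gives \eqref{e:ind} at scale $t$.
\end{proof}

\begin{proposition}\label{p:cover}
Under (A1)--(A4), the set $S$ satisfies $\cP(C,r_0)$ with $C=C(n,M)$.
\end{proposition}

\begin{proof}
It suffices to consider dyadic radii $r_0\le r\le R\le1/64$. Fix $r$. For $k\in\R$, let $\Phi(k)$ be the least constant with the following property: if $s\in[r,1/64]$ is dyadic, $E\subset S$ lies in a ball of radius $s$, and $F(\cdot,64s)\le k$ on $E$, then $E$ can be covered by $\Phi(k)(s/r)^{n-1}$ balls of radius $r$. The number $\Phi(k)$ is finite, and it is zero if $k<\inf F$.

Let $\tau$ be as in Lemma~\ref{l:pack}. Let $\rho=\rho(n)\le1/128$ be a dyadic number to be chosen, and let $\eta$ be as in Proposition~\ref{p:rigid}. We claim that
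\begin{equation}\label{e:rec}
\Phi(k)\le C+C\,\Phi(k-\eta).
\end{equation}
Since $F$ is bounded, a bounded number of iterations of \eqref{e:rec} proves the proposition.

Let $E$ and $s$ be as in the definition of $\Phi(k)$. For $x\in E$, let $s_x$ be the smallest dyadic $t\in[r,s]$ with $F(x,t)\ge k-\tau$, and let $s_x=s$ if there is none. Thus
\begin{equation}\label{e:stop}
s_x>r\quad\Longrightarrow\quad F(x,s_x/2)<k-\tau .
\end{equation}
There are finitely many points $x_i\in E$ such that, with $s_i=s_{x_i}$,
\[
E\subset\bigcup_iB_{5s_i}(x_i),\qquad\sum_is_i^{n-1}\le Ds^{n-1}.
\]
Indeed, if $s_x=s$ for some $x$, that single point suffices. Otherwise we select disjoint balls by Vitali's lemma and apply Lemma~\ref{l:pack}.

Fix $i$, and put $t=s_i$ and $E_i=E\cap B_{5t}(x_i)$. If $\rho t<r$, then $E_i$ is covered by $C(n,\rho)$ balls of radius $r$. If $\rho t\ge r$, we split $E_i$ into two parts.
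\begin{itemize}
\item The points with $F(\cdot,t/2)<k-\eta$ are covered by $C(n)$ balls of radius $t/128\ge r$. In each of these balls we use $\Phi(k-\eta)$.
\item The other points lie within distance $\rho t$ of a plane of dimension $n-2$, by \eqref{e:stop} and Proposition~\ref{p:rigid}. They are covered by $C(n)\rho^{2-n}$ balls of radius $\rho t$. In each of these balls we use $\Phi(k)$.
\end{itemize}
Summing over $i$, we find
\[
\Phi(k)\le D\big(C(n,\rho)+C(n)\,\Phi(k-\eta)+C(n)\,\rho\,\Phi(k)\big).
\]
Choosing $\rho$ with $DC(n)\rho\le1/2$ proves \eqref{e:rec}.
\end{proof}

Up to a change in the constant, property $\cP$ is preserved by finite unions, by invertible affine maps, and by dividing $r_0$ by a fixed factor. We use this without further mention.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Normalize $\int_{B_2^+}u^2=1$. Let $T=T(\bar A)$, and fix $\varrho=\varrho(n,\lambda)$ with $\varrho TB_{10}\subset B_{1/2}$. For $x_0\in B_{1/2}'$ put $\tilde u=u(x_0+\varrho T\,\cdot)$.

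There are $M$ and $\eps_0$, depending only on $n$, $A$ and $N$, such that $\tilde u$ satisfies (A3) whenever $\eps\le\eps_0$. If not, by \eqref{e:holder} we find solutions with $\eps\to0$ that converge locally uniformly, and weakly in $H^1_{\rm loc}$, to a function vanishing on an open subset of $B_2^+$. The limit solves $\dv(\bar A\nabla u_\infty)=0$ in $B_2^+$, so it is analytic and therefore zero. This contradicts $\int_{B_1^+}u^2\ge1/N$.

Let $S=\Gamma(\tilde u)\cap B_{1/4}$, and let $T_x=\Id$ for all $x\in S$. Then (A2) is trivial. By Corollary~\ref{c:approx}(a), (A1) holds with $\delta_r=C(\eps/(\varrho r))^{\gamma/4}$. Assumption (A4) holds if $r_0$ is the smallest dyadic number above $L_0\eps$, for a large $L_0=L_0(n,A,N)$. We decrease $\eps_0$ so that $r_0\le1$.

By Proposition~\ref{p:cover}, $S$ satisfies $\cP(C,r_0)$. A bounded number of choices of $x_0$ gives the claim for $\eps\le\eps_0$. For $\eps>\eps_0$ the claim is trivial.
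\end{proof}

We record one more consequence of this proof. Take $x_0\in\Gamma(u)\cap B_{1/2}$, and apply \eqref{e:doubling} at $0\in S$. It follows that there are $L$, $N_1$ and $\eps_1>0$, depending only on $n$, $A$ and $N$, such that
\begin{equation}\label{e:micro}
0<\int_{B_{2L\eps}^+(x_0)}u^2\le N_1\int_{B_{L\eps}^+(x_0)}u^2\qquad\text{whenever }\eps\le\eps_1 .
\end{equation}

\section{Scales below the period for Lipschitz coefficients}

We need the finiteness of the frequency, in the following form.

\begin{theorem}[\cite{GS}, {\cite[Section 7]{AFS}}]\label{t:finite}
Let $A$ be Lipschitz and satisfy (H1), and let $u\not\equiv0$ be an $A$-solution in $B_2^+$. Then, for every $z\in B_2'$,
\[
\limsup_{r\to0}\ \frac{\int_{B_{2r}^+(z)}u^2}{\int_{B_r^+(z)}u^2}<\infty .
\]
\end{theorem}

In those papers $A(z)=\Id$, and the entries $a_{i,n+1}$, $i\le n$, vanish on the thin space. This is achieved by a local $C^{1,1}$ change of variables, which does not affect the statement. The doubling property is then obtained by integrating their almost monotonicity formula, which is valid at every point of the thin space.

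The next proposition is the Minkowski bound of \cite{AFS}, with the dependence of the constant that we require.

\begin{proposition}\label{p:lip}
Let $A$ satisfy (H1) and be $\Lambda$-Lipschitz. Let $u$ be an $A$-solution in $B_2^+$ satisfying \eqref{e:N}. Then $\Gamma(u)\cap B_{1/2}$ satisfies $\cP(C,0)$ with $C=C(n,\lambda,\Lambda,N)$.
\end{proposition}

\begin{proof}
Otherwise there are fields $A_j$ and solutions $u_j$ as in the statement, with $\int_{B_2^+}u_j^2=1$, for which the best constants tend to infinity. Along a subsequence, $A_j\to A$ and $u_j\to u\not\equiv0$ locally uniformly up to $B_2'$. Testing with $u_j+\zeta(u-u_j)$, where $\zeta$ is a cutoff, shows that the gradients converge in $L^2_{\rm loc}$. Hence $u$ is an $A$-solution in every smaller half-ball.

Fix $z$ in the closure of $B_{1/2}'$, and let $T=T(A(z))$. By Theorem~\ref{t:finite} and \eqref{e:holder}, there is $M$ such that $u(z+\varrho T\,\cdot)$ satisfies (A3) with constant $M/2$ for all small $\varrho$. For each such $\varrho$ and all large $j$, the function $\tilde u_j=u_j(z+\varrho T\,\cdot)$ satisfies (A3) with constant $M$. Its coefficient field $\tilde A_j$ is $C\varrho$-Lipschitz, and $\tilde A_j(0)\to\Id$.

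Let $S=\Gamma(\tilde u_j)\cap B_{1/4}$ and $T_x=T(\tilde A_j(x))$. By Corollary~\ref{c:approx}(b), (A1) and (A2) hold at all dyadic $r\le1$ with $\delta_r=C(\varrho r)^\gamma$. We fix $\varrho$ so small that (A4) holds and that $|T_x-\Id|\le1/10$ for large $j$.

Proposition~\ref{p:cover} now applies with every $r_0$. So there is a neighborhood of $z$ in which $\Gamma(u_j)$ satisfies $\cP(C_z,0)$ for all large $j$. Finitely many such neighborhoods cover $B_{1/2}'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
If $\eps>\eps_1$, we apply Proposition~\ref{p:lip} with $\Lambda=\mathrm{Lip}(A)/\eps_1$.

Let $\eps\le\eps_1$ and $x_0\in\Gamma(u)\cap B_{1/2}$. The function $u(x_0+L\eps\,\cdot)$ is a solution for a field with Lipschitz constant $L\,\mathrm{Lip}(A)$. By \eqref{e:micro}, it satisfies \eqref{e:N} with $N_1$ in place of $N$. Proposition~\ref{p:lip} shows that $\Gamma(u)\cap B_{L\eps/2}(x_0)$ satisfies $\cP(C,0)$, with $C$ independent of $\eps$ and $x_0$.

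This gives the claim for $R\le L\eps/4$, and part (i) gives it for $r\ge L\eps/4$. In the remaining case, we first use (i) to cover by $C(R/\eps)^{n-1}$ balls of radius $L\eps/4$. We then cover the free boundary in each of these by $C(\eps/r)^{n-1}$ balls of radius $r$.
\end{proof}

\subsection{Free boundaries of entire solutions}\label{ss:entire}
Since the estimates do not depend on $\eps$, they apply at all large scales of a fixed periodic medium.

\begin{corollary}
Assume (H1) and (H2), and let $u\not\equiv0$ be an $A$-solution in every half-ball $B_R^+$.
\begin{itemize}
\item[(i)] If $u(x)=o(|x|^{3/2})$ as $|x|\to\infty$, then $\Gamma(u)=\emptyset$.
\item[(ii)] If (H3) holds and $u(x)=O(|x|^m)$ as $|x|\to\infty$, then
\[
\mathcal H^{n-1}(\Gamma(u)\cap B_R(x))\le C(n,A,m)\,R^{n-1}\qquad\forall\,x\in\R^n,\quad\forall\,R>0.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $K\ge1$, the function $u(K\,\cdot)$ solves \eqref{e:problem} with $\eps=1/K$.

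(i) Suppose that $x\in\Gamma(u)$. For $r\ge1$ and large $K$, Theorem~\ref{t:growth} gives
\[
\sup_{B_r^+(x)}|u|\le C(r/K)^{3/2}\sup_{B_{2K}^+}|u| .
\]
Letting $K\to\infty$ we get $u\equiv0$, a contradiction.

(ii) The growth bound implies that $u(K\,\cdot)$ satisfies \eqref{e:N} with $N=2^{2m+n+2}$ along a sequence $K\to\infty$. Property $\cP(C,0)$ is invariant under dilations, and $B_R(x)\subset B_{K/2}$ for large $K$. So the claim follows from Theorem~\ref{t:main}(ii).
\end{proof}

\end{document}
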